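\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{Standard forms in multiple flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every reductive group and in every characteristic, we show that each
orbit in a multiple flag variety of finite type has a representative built
from linearly independent roots. The proof uses no classification, and it
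applies equally to nilpotent orbits, unipotent classes and modules with
finitely many orbits. In infinite type it gives a normal form for every
orbit, unique up to the maximal torus and finitely many choices.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $G$ be a connected reductive group with a maximal torus $T$. The Bruhat
decomposition shows that $G$ has finitely many orbits on a product
$G/P\times G/Q$ of two flag varieties. It also supplies a representative of
each orbit: every orbit contains a $T$-fixed point. With three or more
factors the number of orbits may be infinite, and when it is finite the
fixed points no longer meet all of them.

A product $G/P_1\times\cdots\times G/P_s$ with finitely many orbits is said
to be of \emph{finite type}. Magyar, Weyman and Zelevinsky listed these
products for $GL_n$ \cite{mwz} and for $Sp_{2n}$ \cite{mwz2}. Working through
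their lists, they found explicit representatives of the orbits; those for
$GL_n$ are given by sparse matrices of zeros and ones. The finite types for
orthogonal groups were found by Matsuki \cite{mat1,mat2}, and some
exceptional cases are treated in \cite{bdek}. See \cite{fn} for a survey.

Here we ask whether such representatives are a feature of these particular
lists, or a consequence of finiteness itself. We prove that finiteness is
enough. For arbitrary $G$, each orbit in a product of finite type is reached
from a $T$-fixed point by applying root elements $x_\alpha(1)$ for
\emph{linearly independent} roots $\alpha$ (Theorem~\ref{th:flags}). The
number of roots used is the least possible. For $GL_n$, independence means
that the non-zero entries form a forest. The theorem is thus an analogue, for
all reductive groups, of the results on tree modules in \cite{cb,ringel}.

Theorem~\ref{th:flags} is a special case of a normal form theorem
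(Theorem~\ref{th:normal}) which needs no finiteness and holds for any
connected group. Another special case concerns nilpotent orbits and unipotent
classes (Theorem~\ref{th:nilpotent}). Representatives of these by root
elements are known from the classification, see \cite{ge,kst,ls}, and those
in \cite{ge} use independent roots. We deduce the existence of such
representatives directly from the finiteness of the number of orbits, in bad
characteristic as well. The results are stated in Section~\ref{sec:main} and
proved in Section~\ref{sec:proofs}. Section~\ref{sec:further} treats
semistable points and the generalized Bruhat order.

The method starts from Gaussian elimination, one coordinate at a time. This
much is old. It underlies Belitskii's algorithm \cite{serg} and the
algorithms of B\"urgstein--Hesselink \cite{bh} and Goodwin \cite{goodwin} for
Borel and unipotent groups; see also Lapid's open orbit criterion for
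solvable groups \cite{lapid}. Elimination by a Borel subgroup usually leaves
parameters, even when the whole group has finitely many orbits. The step
added here is to minimize the support over the entire orbit of the group. Any
parameter that survives is then, up to finite ambiguity, an invariant of the
neighboring orbits (Proposition~\ref{pr:closed}).

The results have limits. We do not list the finite types for exceptional
groups, and we have no combinatorial rule for the supports that occur. Nor do
we settle Ringel's conjecture that every root of a quiver is the dimension
vector of an indecomposable tree module (see \cite{weist}).

\section{Main results}
\label{sec:main}

All varieties are over an algebraically closed field $k$ of arbitrary
characteristic. Stabilizers and orbits carry their reduced structure. The
rank $\rk H$ of a linear algebraic group $H$ is the dimension of a maximal
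torus. Linear independence of characters is meant over $\mathbb{Q}$.

\subsection{Standard form theorem}

Let $G$ be connected and reductive, with a Borel subgroup $B=TU$. List the
positive roots in order of non-decreasing height, and fix isomorphisms
$x_\alpha\colon k\to U_\alpha$ onto the root subgroups. Products of root
elements are taken in the order of this list. For $w$ in the Weyl group, put
$\Phi(w)=\{\alpha>0 : w^{-1}\alpha<0\}$.

Let $X=G/P_1\times\cdots\times G/P_s$, where each $P_i$ contains $B$. Every
point of $X$ has a unique expression
\begin{equation}
\label{eq:coordinates}
(u_1w_1P_1,\ldots,u_sw_sP_s),\qquad
u_i=\prod_{\alpha\in\Phi(w_i)}x_\alpha(t_{i,\alpha}),
\end{equation}
where the $w_i$ are minimal coset representatives and $t_{i,\alpha}\in k$.
We call the point \emph{standard} if every $t_{i,\alpha}$ is $0$ or $1$, and
the family of roots $\alpha$, indexed by the pairs $(i,\alpha)$ with
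$t_{i,\alpha}=1$, is linearly independent.

\begin{theorem}
\label{th:flags}
The multiple flag variety $X$ is of finite type if and only if every
$G$-orbit in $X$ contains a standard point. In that case the orbit of any
$x\in X$ contains a standard point with exactly $\rk G-\rk G_x$ non-zero
coordinates $t_{i,\alpha}$, and no point of the orbit has fewer.
\end{theorem}

In particular, if all the data are chosen over the prime field, then every
orbit in finite type has a point over the prime field.

\subsection{Normal forms for arbitrary orbits}

Now let $H$ be any connected linear algebraic group, $B$ a Borel subgroup of
$H$, and $T\subset B$ a maximal torus. Let $X$ be an $H$-variety.

\begin{definition}
\label{def:triangular}
A \emph{triangular cell} in $X$ is a locally closed $B$-stable subvariety,
together with an isomorphism to some $k^n$ in which $B$ acts by
\begin{equation}
\label{eq:triangular}
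(b\cdot z)_j=\chi_j(b)\,z_j+f_j(b,z_1,\ldots,z_{j-1})\qquad(1\le j\le n).
\end{equation}
Here $\chi_j$ is a character of $B$, the \emph{weight} of the $j$th
coordinate, and $f_j$ is a regular function which vanishes when $b\in T$.
A \emph{triangular system} is a subset $A=A_1\sqcup\cdots\sqcup A_N$ of $X$,
where the $A_i$ are triangular cells and each union $A_1\cup\cdots\cup A_i$
is closed in $X$.
\end{definition}

\begin{proposition}
\label{pr:examples}
The following are triangular systems.
\begin{enumerate}
\item[(a)] A $B$-stable subspace of a finite-dimensional rational $H$-module,
with a suitable basis of weight vectors.
\item[(b)] For $H$ reductive, acting on itself by conjugation, the unipotent
radical of $B$ with its root coordinates.
\item[(c)] For $H$ a closed subgroup of a connected reductive group $G$, a
flag variety $G/P$ with its Schubert cells and their root coordinates. These
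are taken with respect to a Borel subgroup $B_G\supset B$ and a maximal torus
$T_G\supset T$ of $B_G$.
\item[(d)] For $H$ reductive, a smooth projective $H$-variety with finitely
many $T$-fixed points, with suitable Bia{\l}ynicki-Birula cells.
\end{enumerate}
\end{proposition}

Fix a triangular system $A$. The \emph{support} of $z\in A_i$ is
$\supp z=\{j: z_j\ne0\}$, and its \emph{index} is the pair
$\ind z=(i,\supp z)$. For two different supports we write $S<S'$ if the least
element of their symmetric difference belongs to $S'$. Indices are compared
first by $i$ and then by support. This is a total order on a finite set. A
\emph{minimal point} of an $H$-stable set $\Sigma$ that meets $A$ is a point
of $\Sigma\cap A$ of least index. We call $z$ \emph{standard} if its non-zero
coordinates equal $1$ and their weights are linearly independent.

For an orbit $\OO=H\cdot x$, put $r(\OO)=\rk H-\rk H_x$.

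\begin{theorem}
\label{th:normal}
Let $\OO$ be an $H$-orbit that meets $A$. Let $x$ be a minimal point of
$\OO$, and let $S=\supp x$.
\begin{enumerate}
\item The minimal points of $\OO$ form finitely many $T$-orbits.
\item The group $T_x^\circ$ is a maximal torus of $H_x$, and the weights
$\chi_j$, $j\in S$, span a space of dimension $r(\OO)$. Every point of
$\OO\cap A$ has at least $r(\OO)$ non-zero coordinates.
\item Suppose that some open neighborhood of $x$ in $A$ meets only finitely
many $H$-orbits. Then the weights $\chi_j$, $j\in S$, are linearly
independent. Hence $|S|=r(\OO)$, and exactly one minimal point of $\OO$ is
standard.
\item If $X$ is smooth and irreducible, then
$|S|\le r(\OO)+\codim_X\OO$.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:parametrization}
If $A$ meets only finitely many $H$-orbits, then each of them contains a
standard point and is determined by the index of its minimal points.
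\end{corollary}

By Proposition~\ref{pr:examples}(c), the corollary applies to every finite
set of double cosets $H\backslash G/P$ with $H$ connected. This includes the
double flag varieties of finite type of \cite{fn}.

\subsection{Nilpotent orbits and unipotent classes}

The \emph{null cone} of a module over a reductive group is the set of vectors
whose orbit closure contains $0$.

\begin{theorem}
\label{th:nilpotent}
In each of the following cases, every orbit $\OO$ contains a sum of $r(\OO)$
weight vectors with linearly independent weights:
\begin{enumerate}
\item[(a)] a rational module on which a connected group has finitely many
orbits;
\item[(b)] the null cone of a module over a connected reductive group, if it
consists of finitely many orbits;
\item[(c)] the nilpotent cone of $\Lie G$, for $G$ connected and reductive.
Here the weight vectors are root vectors for positive roots.
\end{enumerate}
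Likewise, every unipotent class $\OO$ of $G$ contains a product
$\prod_{\alpha\in S}x_\alpha(1)$, where $S$ consists of $r(\OO)$ linearly
independent positive roots.
\end{theorem}

Case (b) covers the nilpotent orbits of Vinberg's $\theta$-groups
\cite{vinberg}.

\begin{example}
For $G=GL_n$, attach to a point \eqref{eq:coordinates} the graph on
$\{1,\ldots,n\}$ with one edge $\{a,b\}$ for each non-zero coordinate
$t_{i,\varepsilon_a-\varepsilon_b}$. The roots are independent exactly when
this graph is a forest. For a minimal point, Theorem~\ref{th:normal}(2) says
that the connected components of the graph span indecomposable summands of
the tuple of flags. So each indecomposable object of finite type in
\cite{mwz} is represented by a tree.
\end{example}

\begin{example}
The supports can depend on the characteristic. Let $GL_n$ act on symmetric
matrices by congruence, and consider a non-alternating matrix of rank $2m$.
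If $\operatorname{char}k\neq2$, it is congruent to a sum of $m$ blocks
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and a zero block,
which is a sum of $m$ weight vectors. If $\operatorname{char}k=2$, one block
must be replaced by
$\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$, and $m+1$ weight
vectors are needed.
\end{example}

\begin{example}
Let $G=PGL_2$ and $X=(\PP^1)^s$. A standard point has at most one entry
outside $\{0,\infty\}$. For $s=4$, four distinct points have a normal form
with two non-zero coordinates, so the bound in Theorem~\ref{th:normal}(4) is
attained. For $s=6$, the orbit of $(\infty,\infty,0,0,1,1)$ is determined by
the coincidences among the points, yet it contains no standard point. Thus
the hypothesis in Theorem~\ref{th:normal}(3) has to involve the neighboring
orbits.
\end{example}

\section{Proofs of Theorems~\ref{th:flags}, \ref{th:normal}
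and~\ref{th:nilpotent}}
\label{sec:proofs}

We use the following standard consequence of the completeness of $H/B$:
\begin{equation}
\label{eq:saturation}
\text{if $Z$ is a closed $B$-stable subset of an $H$-variety, then
$H\cdot Z$ is closed.}
\end{equation}

\subsection{Elimination by the Borel subgroup}

Let $B$ act on $k^n$ by \eqref{eq:triangular}. For $z\in k^n$ and
$0\le m\le n$, write $z^{(m)}=(z_1,\ldots,z_m)$. Then $B$ acts on each $k^m$,
and the maps $z\mapsto z^{(m)}$ are equivariant. Note that
\begin{equation}
\label{eq:truncation}
\supp z^{(m)}<\supp y^{(m)}\quad\text{implies}\quad \supp z<\supp y .
\end{equation}
Call $y\in k^m$ \emph{reduced} if no point of $B\cdot y$ has smaller support.
By \eqref{eq:truncation}, the truncations of a reduced point are reduced.

For $y\in k^m$ with $m\ge1$, put
\[
y'=y^{(m-1)},\qquad \ell=\{y'\}\times k,\qquad Z=(B\cdot y')\times k,
\qquad K=B_{y'}^\circ .
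\]
We identify the line $\ell$ with $k$. The group $B_{y'}$ acts on it by affine
transformations with linear part $\chi_m$. The morphism
\[
\mu\colon B\times\ell\to Z,\qquad (b,z)\mapsto b\cdot z,
\]
is the base change of the orbit map $B\to B\cdot y'$ along the projection
$Z\to B\cdot y'$. So $\mu$ is faithfully flat and open, and it is smooth in
characteristic $0$.

\begin{lemma}
\label{lm:elimination}
Let $y\in k^m$ be reduced.
\begin{enumerate}
\item[(i)] For $j\in\supp y$, the character $\chi_j$ is trivial on
$B_y^\circ$.
\item[(ii)] Every point of $\overline{B\cdot y}\setminus B\cdot y$ is
$B$-conjugate to a point whose support is smaller than $\supp y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being empty. We first show that one
of the following holds:
\begin{enumerate}
\item[(I)] $K$ is transitive on $\ell$;
\item[(II)] $K$ acts trivially on $\ell$;
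\item[(III)] $K$ acts on $\ell$ through the full group of scalings
$t\mapsto at$, $a\in k^\times$.
\end{enumerate}
The image $\bar K$ of $K$ in the affine group of $\ell$ is connected and
solvable. Its unipotent elements therefore form a connected group of
translations. If this group is non-trivial, we are in case (I). Otherwise an
element of $\bar K$ is determined by its linear part. If then $\chi_m$ is
trivial on $K$, we are in case (II). Suppose that it is not. By (i) for $y'$,
the projection $B\to T$ maps $K$ into
\[
T_{y'}^\circ=\Bigl(T\cap\bigcap_{j\in\supp y'}\ker\chi_j\Bigr)^\circ .
\]
Since $\chi_m$ factors through this projection, it is non-trivial on
$T_{y'}^\circ$. This torus lies in $K$ and acts on $\ell$ by
$t\mapsto\chi_m t$. So $\bar K$ contains all scalings, and we are in case
(III).

We prove (i). Since $B_y^\circ\subset K$, the assertion for $j<m$ holds by
induction. Suppose $y_m\ne0$. Case (I) is impossible because $y$ is reduced.
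In cases (II) and (III), an element of $K$ that fixes $y_m$ has linear part
$1$, as required.

We prove (ii). Let $z\in\overline{B\cdot y}\setminus B\cdot y$. Then
$z^{(m-1)}\in\overline{B\cdot y'}$. If $z^{(m-1)}\notin B\cdot y'$, we are
done by induction and \eqref{eq:truncation}. Otherwise we may assume that
$z\in\ell$. We have $\mu^{-1}(B\cdot y)=B\times(B_{y'}\cdot y)$. Since $\mu$
is open, taking closures commutes with $\mu^{-1}$. So $z$ lies in the closure
of $B_{y'}\cdot y$ in $\ell$, but not in $B_{y'}\cdot y$. This orbit is a
finite union of translates of $K\cdot y$, so $K\cdot y$ is not closed. That
happens only in case (III) with $y_m\neq0$. Then $z=(y',0)$, which has
smaller support than $y$.
\end{proof}

Call $m$ a \emph{dependent position} of a point $y$ if $y_m\ne0$ and $\chi_m$
lies in the rational span of the $\chi_j$ with $j<m$ and $y_j\ne0$. The
weights in the support of $y$ are independent if and only if $y$ has no
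dependent position.

\begin{lemma}
\label{lm:parameter}
Suppose that $y\in k^m$ is reduced and $m$ is a dependent position of $y$.
Then there is a $B$-invariant regular function on $Z$ which is not constant
on $\ell$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:elimination}(i) for $y'$, a positive power of $\chi_m$ is
trivial on $K$. As $K$ is connected, $\chi_m$ itself is trivial on $K$. This
excludes case (III), and case (I) is excluded because $y$ is reduced. So
$B_{y'}$ acts on $\ell$ through a finite group. Choose a non-constant
polynomial $g$ on $\ell$ which is invariant under this group, and view it as
a function on $B\times\ell$. It is constant on the fibers of $\mu$. Hence its
two pullbacks to $(B\times\ell)\times_Z(B\times\ell)$ differ by a nilpotent
function.

In characteristic $0$ this fiber product is reduced, so the pullbacks agree.
In characteristic $p$ they agree after we replace $g$ by $g^{p^e}$ with $e$
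large. By faithfully flat descent there is a regular function $c$ on $Z$ with
$c(b\cdot z)=g(z)$ for $b\in B$ and $z\in\ell$. It has the required
properties.
\end{proof}

\subsection{Passing to the whole group}

Let $\Sigma\subset X$ be an $H$-stable set that meets $A$, and let
$x\in A_i\cong k^n$ be a minimal point of $\Sigma$. In particular $x$ is
reduced. For $0\le m\le n$, put
\[
Y_m=\{z\in A_i: z^{(m)}\in B\cdot x^{(m)}\},\qquad
\Omega_m=X\setminus H\cdot(\overline{Y_m}\setminus Y_m),
\]
where the closure is taken in $X$.

\begin{proposition}
\label{pr:closed}
\leavevmode
\begin{enumerate}
\item[(i)] Every point of $\overline{Y_m}\setminus Y_m$ is $B$-conjugate to a
point of $A$ of index less than $\ind x$. The set $\Omega_m$ is open and
$H$-stable, it contains $\Sigma$, and $Y_m\cap\Omega_m$ is closed in it.
\item[(ii)] Let $m$ be a dependent position of $x$, and put
$\Omega=\Omega_{m-1}$. There are a non-constant polynomial $g$ in one
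variable and a closed subset $\Gamma\subset\Omega\times\PP^1$ with the
following properties. The set $\Gamma$ is stable under the action of $H$ on
the first factor, it does not meet $\Omega\times\{\infty\}$, and
\begin{equation}
\label{eq:gamma}
(z,g(z_m))\in\Gamma\quad\text{whenever $z\in A_i\cap\Omega$ and
$z^{(m-1)}=x^{(m-1)}$.}
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $z\in\overline{Y_m}\setminus Y_m$. Either $z$ lies in some $A_{i'}$
with $i'<i$, or $z\in A_i$ and $z^{(m)}$ lies in the boundary of
$B\cdot x^{(m)}$. In the second case Lemma~\ref{lm:elimination}(ii) and
\eqref{eq:truncation} apply. This proves the first assertion. Since $x$ is
minimal, it follows that $\Sigma\subset\Omega_m$. The set $Y_m$ is locally
closed and $B$-stable, so $\overline{Y_m}\setminus Y_m$ is closed and
$B$-stable. Hence $\Omega_m$ is open by \eqref{eq:saturation}. Finally
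$Y_m\cap\Omega_m=\overline{Y_m}\cap\Omega_m$.

(ii) Apply Lemma~\ref{lm:parameter} to $x^{(m)}$ and compose with
$z\mapsto z^{(m)}$. We get a $B$-invariant regular function $c$ on $Y_{m-1}$
and a non-constant polynomial $g$ such that $c(z)=g(z_m)$ when
$z^{(m-1)}=x^{(m-1)}$. Regard $c$ as a morphism $Y_{m-1}\cap\Omega\to\PP^1$.
By (i), its graph is a closed $B$-stable subset of $\Omega\times\PP^1$. Let
$\Gamma$ be the union of the $H$-translates of this graph. It is closed by
\eqref{eq:saturation}, and the other properties are clear.
\end{proof}

In the situation of (ii), the fiber $\Gamma_z\subset\PP^1$ over a point
$z\in\Omega$ is closed and omits $\infty$. Therefore
\begin{equation}
\label{eq:finite}
\text{$\Gamma_z$ is finite, and it depends only on the $H$-orbit of $z$.}
\end{equation}

\subsection{Proof of Theorem~\ref{th:normal}}

We apply Proposition~\ref{pr:closed} with $\Sigma=\OO$. Let $M$ be the set of
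minimal points of $\OO$. It consists of all points of $\OO\cap A_i$ with
support $S$, so it is $T$-stable.

(1) We show by induction on $m$ that the truncations $z^{(m)}$, $z\in M$,
form finitely many $T$-orbits. For the inductive step it is enough to fix an
arbitrary $x\in M$ and to consider those $z\in M$ with
$z^{(m-1)}=x^{(m-1)}$. If $m\notin S$, then $z_m=0$. If $m\in S$ is not a
dependent position, then $\chi_m$ maps the stabilizer of $x^{(m-1)}$ in $T$
onto $k^\times$, so all these $z^{(m)}$ lie in one $T$-orbit. If $m$ is a
dependent position, then $g(z_m)\in\Gamma_z=\Gamma_x$ by \eqref{eq:gamma}. By
\eqref{eq:finite}, this leaves finitely many values for $z_m$.

(2) By Proposition~\ref{pr:closed}(i), the set $Y_n=B\cdot x$ is closed in
$\OO$. Hence
\[
H_xB/B=\{hB: h^{-1}\cdot x\in B\cdot x\}
\]
is closed in $H/B$, and so it is complete. By Borel's fixed point theorem, a
maximal torus of $H_x$ fixes a point of it. After conjugating in $H_x$, we
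obtain a maximal torus $T'$ of $H_x$ which lies in $B_x^\circ$. The
projection $B\to T$ is injective on $T'$, and it maps $T'$ into $T_x$ by
Lemma~\ref{lm:elimination}(i). So $\rk H_x\le\dim T_x$, and $T_x^\circ$ is a
maximal torus of $H_x$.

For any $z\in\OO\cap A$, the weights in the support of $z$ span a space of
dimension $\dim T-\dim T_z$. This number is at least $r(\OO)$, with equality
for $z=x$.

(3) Suppose that $m$ is a dependent position of $x$. Let $L\subset A_i$ be
the line obtained by varying the $m$th coordinate of $x$. All but finitely
many points of $L$ lie both in $\Omega$ and in the given neighborhood of $x$.
By \eqref{eq:gamma} and \eqref{eq:finite}, each $H$-orbit contains only
finitely many of these points. So the neighborhood meets infinitely many
orbits, a contradiction. Hence the weights $\chi_j$, $j\in S$, are
independent. Then $T$ is transitive on the points of $A_i$ with support $S$,
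and exactly one of these points is standard.

(4) The points of $A_i$ with support $S$ form an irreducible locally closed
subvariety of $X$ of dimension $|S|$. Its intersection with $\OO$ is $M$,
which is non-empty and has dimension $r(\OO)$ by (1) and (2). Since $X$ is
smooth, $\dim M\ge|S|-\codim_X\OO$. \qed

\smallskip

Corollary~\ref{cor:parametrization} follows from part (3), because a standard
point is determined by its index.

\subsection{Proof of Proposition~\ref{pr:examples}}

(a) By the Lie--Kolchin theorem the subspace has a complete $B$-stable flag.
Choose a basis $e_1,\ldots,e_n$ of $T$-weight vectors such that the members
of the flag are the spans of $e_j,\ldots,e_n$.

For (b) and (c), let $\beta_1,\ldots,\beta_\nu$ be the positive roots of the
reductive group in order of non-decreasing height. Let $U$ be the unipotent
radical of its Borel subgroup, and put $U_j=\prod_{l\ge j}U_{\beta_l}$. Then
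$U_j$ is normal in that Borel subgroup, and $U_j/U_{j+1}$ is central in
$U/U_{j+1}$.

(b) The first $j$ coordinates of $u\in U$ describe its class modulo
$U_{j+1}$. So the first $j$ coordinates of $bub^{-1}$ depend only on $b$ and
on those of $u$. Multiplication by $x_{\beta_j}(t)$ adds $t$ to the $j$th
coordinate and keeps the earlier ones. Together with
\begin{equation}
\label{eq:commute}
b\,x_{\beta_j}(t)\,b^{-1}\equiv x_{\beta_j}(\beta_j(b)t)\pmod{U_{j+1}},
\end{equation}
this gives \eqref{eq:triangular}.

(c) List the Schubert cells in order of non-decreasing dimension. It is
enough to check \eqref{eq:triangular} for $B_G$ and $T_G$. Let $w$ be a
minimal coset representative. The stabilizer of $wP$ in $U$ is the product of
the $U_\alpha$ with $\alpha>0$ and $\alpha\notin\Phi(w)$. Also $U/U_{j+1}$ is
the product of its root subgroups in any order, with uniqueness of
expression. Hence two points of the cell lie in one $U_{j+1}$-orbit if and
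only if their coordinates agree at all $\beta_l\in\Phi(w)$ with $l\le j$. The
group $B_G$ permutes these orbits. For $\beta_j\in\Phi(w)$, the element
$x_{\beta_j}(t)$ adds $t$ to the coordinate at $\beta_j$ and keeps the
earlier ones. Now \eqref{eq:commute} gives \eqref{eq:triangular}.

(d) Let $U$ be the unipotent radical of $B$. Choose a cocharacter $\lambda$
of $T$ which is positive on the roots of $U$ and has the same fixed points in
$X$ as $T$. By \cite{bb1,bb2}, the sets
$\{z:\lim_{t\to0}\lambda(t)z=p\}$, $p\in X^T$, can be listed so that their
initial unions are closed, and each is $T$-equivariantly isomorphic to a
$T$-module with positive $\lambda$-weights. They are $U$-stable, since
$\lambda$ contracts $U$ to the identity. List the coordinates of a cell in
order of non-decreasing $\lambda$-weight. The function
$(u,z)\mapsto(u\cdot z)_j-z_j$ has the same $\lambda$-weight as $z_j$ and
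vanishes at $u=1$. Each of its monomials thus contains a root coordinate of
$u$, which has positive weight. So it involves only coordinates of $z$ whose
weight is smaller than that of $z_j$. This gives \eqref{eq:triangular}. \qed

\subsection{Proof of Theorems~\ref{th:flags} and~\ref{th:nilpotent}}

For Theorem~\ref{th:flags}, apply Proposition~\ref{pr:examples}(c) to the
diagonal subgroup $G\subset G^s$. The coordinates are those of
\eqref{eq:coordinates}, and the weight of $t_{i,\alpha}$ is $\alpha$. If $X$
is of finite type, the assertions follow from Theorem~\ref{th:normal}(2) and
(3). The converse holds because $X$ has finitely many standard points.

For Theorem~\ref{th:nilpotent}, it is enough by Theorem~\ref{th:normal}(3) to
find a triangular system which meets the given orbit, and meets only finitely
many orbits in all.

In (a), take the whole module. In (b), the Hilbert--Mumford criterion gives a
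vector in the orbit and a dominant cocharacter $\lambda$ of $T$ which
contracts it to $0$. Take the sum of the positive weight spaces of $\lambda$.
This subspace is $B$-stable and lies in the null cone. In (c), take $\Lie U$,
which meets every nilpotent orbit. The number of nilpotent orbits is finite
in all characteristics; see \cite{hs} and \cite[\S2.8]{jantzen}. For
unipotent classes, take $U$ as in Proposition~\ref{pr:examples}(b). Their
number is finite by Lusztig's theorem \cite{lusztig}. \qed

\section{Semistable points and generalized Bruhat order}
\label{sec:further}

\subsection{Semistable points}

In infinite type, all but finitely many orbits lack a standard point.
Nevertheless the standard points detect the existence of invariants.

\begin{theorem}
\label{th:semistable}
Let $H$ be connected and reductive. Let $X$ be a projective $H$-variety with
a triangular system $A$ such that $H\cdot A=X$, and let $\mathcal{L}$ be an
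ample $H$-linearized line bundle on $X$. If the semistable locus
$X^{ss}(\mathcal{L})$ is non-empty, then it contains a standard point.
\end{theorem}

\begin{proof}
Let $x$ be a minimal point of $\Sigma=X^{ss}(\mathcal{L})$. It suffices to
show that $x$ has no dependent position. Suppose that $m$ is one, and take
$g$ and $\Gamma$ from Proposition~\ref{pr:closed}(ii). The set
$\Gamma'=\Gamma\cap(\Sigma\times\PP^1)$ is closed and $H$-stable in
$\Sigma\times\PP^1$.

By geometric invariant theory \cite{mfk}, the quotient $\Sigma/\!/H$ is
projective, and the map $\Sigma\times\PP^1\to(\Sigma/\!/H)\times\PP^1$ sends
closed $H$-stable sets to closed sets. So the image of $\Gamma'$ in $\PP^1$
is closed. It omits $\infty$, and hence it is finite. On the other hand,
$\Sigma$ is open, so it contains all but finitely many points of the line
obtained by varying $x_m$. By \eqref{eq:gamma}, the image of $\Gamma'$ is
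infinite. This is a contradiction.
\end{proof}

For a multiple flag variety in characteristic $0$, the invariant sections of
the powers of $\mathcal{L}$ are the invariants in tensor products
$V_{N\lambda_1}\otimes\cdots\otimes V_{N\lambda_s}$ of irreducible modules.
If such an invariant exists for some $N>0$, then by
Theorem~\ref{th:semistable} one of them, possibly for a larger $N$, is
non-zero at a standard point. The finite set of standard points does not
depend on $\mathcal{L}$.

\subsection{Generalized Bruhat order}

Orbits are partially ordered by inclusion of their closures. For an orbit
$\OO$ that meets a triangular system $A$, let $\ind\OO$ be the index of its
minimal points.

\begin{proposition}
\label{pr:bruhat}
If $\OO$ meets $A$ and $\OO'$ is an orbit in $\overline{\OO}\setminus\OO$,
then $\OO'$ meets $A$ and $\ind\OO'<\ind\OO$.
\end{proposition}

\begin{proof}
Let $x$ be a minimal point of $\OO$. By \eqref{eq:saturation} we have
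$\overline{\OO}=H\cdot\overline{B\cdot x}$. So $\OO'$ meets
$\overline{B\cdot x}\setminus B\cdot x$. Now apply
Proposition~\ref{pr:closed}(i) with $m=n$.
\end{proof}

In finite type, the order of the indices is therefore a linear extension of
the generalized Bruhat order. It would be interesting to describe, in terms
of the root system, which indices occur and how the Bruhat order can be read
from them.

\end{document}
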